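\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\omult}{\operatorname{omult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\prt}{\partial}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
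\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[Alpha invariants of Fano weighted hypersurfaces]{A sharp lower bound for alpha invariants of \\ Fano weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J70, 14B05}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-smooth Fano weighted hypersurface of index $1$ and degree $d$, of any dimension at least $2$ and not necessarily terminal.
We show that $\alpha (X) > 1/2$.
More precisely, either $\alpha (X) \ge 1$, or $\alpha (X) \ge 1 - r/d$, where $r$ is the largest weight dividing $d-1$.
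In the latter case equality holds exactly when $X$ has a generalized Eckardt point of index $r$.
For terminal $3$-folds, this replaces the bound $1/2$ of Kim, Okada and Won by the optimal bound $11/21$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

All varieties are defined over $\mbC$.

\subsection{Alpha invariants and the number $1/2$}

The {\it alpha invariant} $\alpha (X)$ of a klt Fano variety $X$ is the infimum of the log canonical thresholds of the effective $\mbQ$-divisors $D \sim_{\mbQ} -K_X$.
Lower bounds for it lead to K-stability.
An $n$-dimensional $X$ is K-stable when $\alpha (X) > n/(n+1)$ (\cite{Tia87}, \cite{OS12}), and Stibitz and Zhuang \cite{SZ19} showed that $\alpha (X) \ge 1/2$ is enough when $X$ is birationally superrigid.

This article is concerned with hypersurfaces
\[
X = X_d \subset \mbP (a_0, \dots, a_{n+1}), \qquad a_0 \le \cdots \le a_{n+1}, \quad n \ge 2.
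\]
We call $X$ a {\it quasi-smooth weighted hypersurface} if it is quasi-smooth, well-formed and not a linear cone.
It is Fano of {\it index} $1$ if $d = a_0 + \cdots + a_{n+1} - 1$.
Such a variety has cyclic quotient singularities, which we do not assume to be terminal or isolated.

\subsection{Earlier results}

\subsubsection{Smooth hypersurfaces}

For a smooth hypersurface of degree $n+1$ in $\mbP^{n+1}$, Cheltsov \cite{Che01} proved $\alpha (X) \ge n/(n+1)$, using a multiplicity bound of Pukhlikov \cite{Puk98}.
The hyperplane sections whose threshold is $n/(n+1)$ are the cones (\cite{CP02}, \cite{EM01}, \cite{dFEM03}).

\subsubsection{Weighted hypersurfaces of low dimension}

Surfaces of index $1$ are treated in \cite{CPS10}.
The terminal $3$-folds of index $1$ form 95 families, whose general members were studied by Cheltsov \cite{Che08}.
For arbitrary members, Kim, Okada and Won proved the following by an analysis of these families.

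\begin{Thm}[{\cite[Main Theorem]{KOW23}}] \label{thm:KOW}
Every terminal quasi-smooth Fano $3$-fold weighted hypersurface of index $1$ satisfies $\alpha (X) \ge 1/2$.
\end{Thm}

They also found members of family No.~46 with $\alpha (X) \le 11/21$ (\cite[\S 5.5]{KOW23}).
Theorem \ref{thm:KOW} is an ingredient of the proof that all members of the 95 families are K-stable, which was completed by Campo and Okada \cite{CO24} after \cite{KOW23} and \cite{ST24}.
See \cite{Oka26} for related estimates in codimension $2$.

\subsubsection{Weighted hypersurfaces of any dimension}

The estimate of Johnson and Koll\'ar \cite{JK01} is effective when $a_0 a_1$ is large compared with $d$.
Sano and Tasin \cite{ST21} considered hypersurfaces of index $1$ such that every weight divides $d$.
They obtained $\alpha (X) \ge (d-1)/d$, or $(d-2)/d$ for certain weights, provided that a weighted analogue of Pukhlikov's bound holds on $X$.
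They verified this analogue in many cases and asked whether it is always true (\cite[Question 1.3]{ST21}).
Lower bounds for delta invariants, under conditions on the weights, are given in \cite{ST24} and \cite{CFST26}.

\subsection{Main results} \label{sec:mainresults}

We remove the hypotheses on the dimension and on the singularities from Theorem \ref{thm:KOW}, and we replace $1/2$ by a sharp bound.
The extremal cases are described by the following notion (cf.\ \cite{CP02}, \cite{CFST26}).

\begin{Def} \label{def:Eck}
Let $F$ be the defining polynomial of $X$.
A point $\msp \in X$ is a {\it generalized Eckardt point of index $r$} if there are homogeneous coordinates $x, y_1, \dots, y_n, w$ with $\deg x = 1$ and $\deg w = r$ such that $\msp = (x = y_1 = \cdots = y_n = 0)$ and $F (0, y_1, \dots, y_n, w)$ does not involve $w$.
\end{Def}

\begin{Thm}[Main Theorem] \label{mainthm}
Let $X = X_d \subset \mbP (a_0, \dots, a_{n+1})$ be a quasi-smooth Fano weighted hypersurface of index $1$ and dimension $n \ge 2$.
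\begin{enumerate}
\item If $a_0 \ge 2$, or if none of $a_1, \dots, a_{n+1}$ divides $d-1$, then $\alpha (X) \ge 1$.
\item Otherwise, let $r$ be the largest weight dividing $d-1$.
Then
\[
\alpha (X) \ge 1 - \frac{r}{d} \ge \frac{1}{2} + \frac{1}{2 d},
\]
and $\alpha (X) = 1 - r/d$ if and only if $X$ has a generalized Eckardt point of index $r$.
\end{enumerate}
In particular, $\alpha (X) > 1/2$.
\end{Thm}

The bound $1 - r/d$ is attained for every pair $(r, d)$ that can occur, and $1/2$ is the infimum of $\alpha (X)$ when the dimension varies (Example \ref{ex:sharp}).
In the setting of Theorem \ref{thm:KOW} we obtain the optimal constant.

\begin{Cor} \label{cor:3fold}
Let $X$ be a terminal quasi-smooth Fano $3$-fold weighted hypersurface of index $1$.
Then $\alpha (X) \ge 11/21$.
Equality holds if and only if $X = X_{21} \subset \mbP (1, 1, 3, 7, 10)$ and its singular point is a generalized Eckardt point.
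\end{Cor}

The inequalities come from a local estimate which is valid in any degree.
Let $H$ be a Weil divisor with $\mcO_X (H) \cong \mcO_X (1)$, and let $\alpha_{\msp} (X; H)$ and $\alpha (X; H)$ be its local and global alpha invariants (see \S \ref{sec:basic}).

\begin{Thm} \label{thm:general}
Let $X = (F = 0) \subset \mbP (a_0, \dots, a_{n+1})$ be a quasi-smooth weighted hypersurface of any degree $d$, and let $\msp \in X$.
If $i \ne j$ are such that neither $\prt F/\prt x_i$ nor $x_j$ vanishes at $\msp$, then
\[
\alpha_{\msp} (X; H) \ge \min \Bigl\{ a_0, \ \frac{a_i}{d} \sum_{l \ne i, j} a_l \Bigr\}.
\]
Consequently,
\[
a_0 \min \Bigl\{ 1, \ \frac{a_1 + \cdots + a_n}{d} \Bigr\} \le \alpha (X; H) \le a_0.
\]
\end{Thm}

For index $1$, it follows that the smallest weight determines $\alpha (X)$ up to a factor of $2 + 1/n$ (Corollary \ref{cor:bottom}).
Along the way we answer the question of Sano and Tasin affirmatively (Proposition \ref{prop:mult}).
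The proofs of Theorems \ref{mainthm} and \ref{thm:general} use neither Theorem \ref{thm:KOW} nor any classification.

Section \ref{sec:prelim} fixes notation and outlines the argument.
Section \ref{sec:methods} contains the two main tools: a bound for multiplicities along curves, and a bound for the degree of a polynomial in terms of one of its local factors.
Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorem \ref{mainthm} in Section \ref{sec:index1}.
Section \ref{sec:discuss} gives applications, examples and remaining questions, and Section \ref{sec:table} lists the extremal $3$-folds.

\section{Preliminaries} \label{sec:prelim}

\subsection{Thresholds, valuations and multiplier ideals} \label{sec:basic}

Our terminology follows \cite{KM98} and \cite{Laz04}.
For an ample $\mbQ$-Cartier divisor $H$ on a projective klt variety $X$, let $|H|_{\mbQ}$ be the set of effective $\mbQ$-divisors $D \sim_{\mbQ} H$.
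We put
\[
\alpha_{\msp} (X; H) = \inf_{D \in |H|_{\mbQ}} \lct_{\msp} (X; D), \qquad
\alpha (X; H) = \inf_{\msp \in X} \alpha_{\msp} (X; H).
\]
Thus $\alpha (X) = \alpha (X; -K_X)$.
The next theorem is needed only for the case of equality in Theorem \ref{mainthm}.

\begin{Thm}[{\cite[Theorem 1.7]{Bir21}}] \label{thm:Birkar}
If $X$ is a klt Fano variety with $\alpha (X) \le 1$, then $\alpha (X) = \lct (X; D)$ for some $D \in \left| -K_X \right|_{\mbQ}$.
\end{Thm}

Let $V$ be a smooth variety.
A {\it divisorial valuation} over $V$ is a valuation $u = c \ord_E$, where $E$ is a prime divisor over $V$ and $c \in \mbQ_{> 0}$.
Its log discrepancy $A_V (u)$ is $c$ times that of $E$.
An \'etale morphism induces isomorphisms of complete local rings at closed points.
Hence it induces a bijection between the divisorial valuations centered at a closed point and those centered at its image.
This bijection preserves log discrepancies, and we use it as an identification.

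Suppose that $V$ is affine and let $\mfa$ be a nonzero ideal.
The multiplier ideal $\mcJ (\mfa^{c})$ consists of the functions $\Phi$ such that
\begin{equation} \label{eq:multideal}
A_V (u) + u (\Phi) > c \, u (\mfa)
\end{equation}
for all divisorial valuations $u$ over $V$.

\begin{Thm}[{\cite{Mus02}, \cite[Theorem 9.5.26]{Laz04}}] \label{thm:sum}
For nonzero ideals $\mfa, \mfb$ on $V$ and $c \in \mbQ_{> 0}$, we have
\[
\mcJ ((\mfa + \mfb)^c) \subset \sum_{c_1 + c_2 = c, \ c_1, c_2 \ge 0} \mcJ (\mfa^{c_1}) \, \mcJ (\mfb^{c_2}).
\]
\end{Thm}

\subsection{Weighted hypersurfaces} \label{sec:wh}

Let $X = (F = 0) \subset \mbP (a_0, \dots, a_{n+1})$ be a quasi-smooth weighted hypersurface of degree $d$, with homogeneous coordinates $x_i$ of degree $a_i$.
Its affine quasi-cone $C_X = (F = 0) \subset \mbA^{n+2}$ is normal, and is smooth outside the origin $o$.
We write $\tau \cdot \xi = (\tau^{a_0} \xi_0, \dots, \tau^{a_{n+1}} \xi_{n+1})$ for $\tau \in \mbC$ and $\xi \in \mbA^{n+2}$, and similarly for other systems of weights.
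By well-formedness, $H^0 (X, mH)$ is the degree $m$ part of $\mbC [x_0, \dots, x_{n+1}]/(F)$, and $K_X \sim (d - \sum a_i) H$ (see \cite{IF00}).
For a coordinate $v$, we denote by $H_v$ the divisor on $X$ cut out by $v$, and by $\msp_v$ the point at which all the other coordinates vanish.

Let $\msp \in X$ and suppose $x_j (\msp) \ne 0$.
Euler's formula shows that $(\prt F/\prt x_i)(\msp) \ne 0$ for some $i \ne j$.
The orbifold chart $\breve{U}_j = C_X \cap (x_j = 1)$ is smooth, the morphism $\breve{U}_j \to X$ is \'etale in codimension $1$, and the action gives an \'etale morphism $\mbC^* \times \breve{U}_j \to C_X$.
Let $\msq \in \breve{U}_j$ be a point over $\msp$.

Any $D \in |H|_{\mbQ}$ can be written as $D = \frac{1}{m} (G = 0)_X$, where $G$ is a quasi-homogeneous polynomial of degree $m > 0$ which is not divisible by $F$.
By \cite[Proposition 5.20]{KM98}, we have
\[
\lct_{\msp} (X; D) = m \lct_{\msq} (\breve{U}_j; \dv G).
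\]
The {\it orbifold multiplicity} of $D$ at $\msp$ is
\[
\omult_{\msp} (D) = \frac{1}{m} \mult_{\msq} (G|_{\breve{U}_j}) = \frac{1}{m} \mult_{\msq} (G|_{C_X}).
\]
The pair $(X, c D)$ is klt at $\msp$ if $c \omult_{\msp} (D) < 1$ (\cite[Proposition 9.5.13]{Laz04}).

\subsection{Outline of the argument}

For a smooth hypersurface in $\mbP^{n+1}$, the argument of \cite{Puk98} and \cite{Che01} has three steps.
One shows that the non-klt locus is finite, projects to $\mbP^n$ from a general point, and applies Nadel vanishing there.
The projection is taken general so that the image of the divisor receives no contribution from the other sheets at the point under consideration.

In the weighted case we prove the finiteness directly on the quasi-cone.
We then eliminate a variable $x_i$ with $(\prt F/\prt x_i)(\msp) \ne 0$ from $F$ and $G$.
This projection cannot in general be moved, so the local equation of the divisor is only one factor of the resultant, and we have no control over the remaining factors.
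Proposition \ref{prop:factor} shows that they do no harm.

\section{Methods of bounding log canonical thresholds} \label{sec:methods}

\subsection{Multiplicities along curves}

The proof below is an affine variant of the cone construction of Pukhlikov \cite{Puk98}, who proved the result when all the weights are $1$.

\begin{Prop} \label{prop:mult}
Let $X$ be a quasi-smooth weighted hypersurface and let $D \in |H|_{\mbQ}$.
Then $\omult_{\msp} (D) \le 1/a_0$ for all but finitely many $\msp \in X$.
In particular, $(X, c D)$ is klt outside a finite set for any $0 \le c < a_0$.
\end{Prop}

\begin{proof}
Write $D = \frac{1}{m} (G = 0)_X$.
Let $\Gamma \subset X$ be an irreducible curve with quasi-cone $C_{\Gamma} \subset C_X$, and suppose that $G|_{C_X}$ has multiplicity at least $\mu \in \mbZ_{> 0}$ at every point of $C_{\Gamma} \setminus \{o\}$.
By the upper semicontinuity of multiplicities, it suffices to prove $a_0 \mu \le m$.

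Choose $\zeta \in C_X$ with $G (\zeta) \ne 0$, and let $Z$ be an irreducible component of
\[
\{\, (\xi, \tau) \in C_{\Gamma} \times \mbA^1 \mid F (\xi + \tau \cdot \zeta) = 0 \,\}
\]
passing through $(o, 1)$.
This set is defined by one equation in a $3$-fold, so $\dim Z \ge 2$.
The equation is quasi-homogeneous when $\tau$ is given weight $1$.
Hence $Z$ is $\mbC^*$-invariant and contains $\{o\} \times \mbA^1$.
Consider the rational function
\[
\theta = \frac{G (\xi + \tau \cdot \zeta)}{\tau^{a_0 \mu}}
\]
on $Z$, which is regular where $\tau \ne 0$.

Let $(\xi^0, 0) \in Z$ with $\xi^0 \ne o$.
If $(\xi, \tau) \in Z$ is close to $(\xi^0, 0)$, then $\xi$ and $\xi + \tau \cdot \zeta$ are two points of the manifold $C_X \setminus \{o\}$ near $\xi^0$, at distance $O (|\tau|^{a_0})$.
In a holomorphic chart at $\xi^0$, all derivatives of $G|_{C_X}$ of order less than $\mu$ vanish at $\xi$.
By Taylor's formula, $\theta$ is bounded near $(\xi^0, 0)$.

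It follows that $\theta$ is regular on the normalization of $Z$, away from the finitely many points over $(o, 0)$.
Since $\dim Z \ge 2$, it is regular at these points as well.
Thus $\theta$ is integral over the coordinate ring of $Z$, and so it is bounded near $(o, 0)$.
But $\theta (o, \tau) = G (\zeta) \tau^{m - a_0 \mu}$.
Therefore $m \ge a_0 \mu$.
\end{proof}

\subsection{Local factors of a polynomial} \label{sec:factor}

We keep the following notation for the rest of Section \ref{sec:methods}.
The variables of $\mbC [y] = \mbC [y_1, \dots, y_n]$ have positive integer weights $b_1, \dots, b_n$, and
\[
B = b_1 + \cdots + b_n.
\]
The degree of a polynomial is the largest weighted degree of its monomials.
Let $(U, \msq) \to (\mbA^n, o)$ be an \'etale neighborhood of the origin, so that $\mbC [y] \subset \mcO_{U, \msq}$, and let $\mfm \subset \mcO_{U, \msq}$ be the maximal ideal.
We shrink $U$ whenever necessary.
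We fix $0 \ne h \in \mfm$, set
\[
t = \lct_{\msq} (U; \dv h) \in (0, 1],
\]
and assume that {\it the pair $(U, t \dv h)$ is klt outside $\msq$}.
Finally, let $N \in \mbC [y]$ be a nonzero polynomial which is divisible by $h$ in $\mcO_{U, \msq}$.

\begin{Prop} \label{prop:factor}
We have $t \deg N \ge B$.
If equality holds, then $N/h$ is a unit of $\mcO_{U, \msq}$.
\end{Prop}

For $h = N$ the inequality is a standard consequence of Nadel vanishing (cf.\ \cite{CP02}, \cite{ST21}).
The point here is that nothing is assumed about $N/h$.
The proof moves the log canonical places of $(U, t \dv h)$ slightly in the direction of the valuation $-\deg$.
The idea of combining two valuations by means of Theorem \ref{thm:sum} is borrowed from Xu and Zhuang \cite{XZ21}.

\subsubsection{Log canonical places}

Let $\pi \colon Y \to U$ be a log resolution of $\dv h$.
Write
\[
K_Y + \sum_k \beta_k E_k = \pi^* (K_U + t \dv h),
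\]
where the $E_k$ are the $\pi$-exceptional divisors and the components of $\pi^* \dv h$.
We have $\beta_k \le 1$ for all $k$.
The set $I = \{\, k \mid \beta_k = 1 \,\}$ is nonempty, and $\pi (E_k) = \{\msq\}$ for $k \in I$.
Choose $\kappa \in \mbZ_{> 0}$ and, for each $k \in I$, a positive integer multiple $v_k$ of $\ord_{E_k}$ such that
\[
A_U (v_k) = t \, v_k (h) = \kappa B.
\]
For $\phi \in \mcO_{U, \msq}$ we define
\[
\nu (\phi) = \min_{k \in I} v_k (\phi) \in \mbZ_{\ge 0} \cup \{\infty\}.
\]
Then $\nu (\phi + \psi) \ge \min \{\nu (\phi), \nu (\psi)\}$ and $\nu (\phi \psi) \ge \nu (\phi) + \nu (\psi)$, and $\nu (\phi) = 0$ if and only if $\phi$ is a unit.
Since $v_k (h)$ does not depend on $k$, we also have
\begin{equation} \label{eq:nuh}
t \, \nu (h \phi) = \kappa B + t \, \nu (\phi).
\end{equation}

Let $z$ be a new variable.
For a divisorial valuation $u$ centered at the origin of $\mbA^n \times \mbA^1_z$, or equivalently at $(\msq, 0) \in U \times \mbA^1_z$, we set
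\[
A' (u) = A_{\mbA^n \times \mbA^1} (u) - u (z).
\]

\begin{Lem} \label{lem:lcplace}
We have $A' (u) \ge t \, u (h)$.
If equality holds, then
\[
\frac{u (\phi)}{u (h)} \ge \frac{\nu (\phi)}{\nu (h)} \quad \text{for all $\phi \in \mcO_{U, \msq}$}.
\]
\end{Lem}

\begin{proof}
Let $u_k \ge 0$ be the value of $u$ on a local equation of $E_k \times \mbA^1$ at the center of $u$ on $Y \times \mbA^1$.
The divisor $\sum_k E_k \times \mbA^1 + (z = 0)$ has simple normal crossings, and hence
\[
A' (u) - t \, u (h) \ge \sum_k (1 - \beta_k) u_k \ge 0.
\]
If the left-hand side is zero, then $u_k = 0$ for $k \notin I$.
In this case $u (h) = \sum_{k \in I} u_k \ord_{E_k} (h)$ and $u (\phi) \ge \sum_{k \in I} u_k \ord_{E_k} (\phi)$.
The assertion follows since $\ord_{E_k} (\phi)/\ord_{E_k} (h) \ge \nu (\phi)/\nu (h)$ for $k \in I$.
\end{proof}

\begin{Rem} \label{rem:intrinsic}
The same argument on $Y$ shows that $\nu (\phi)/\nu (h)$ is the minimum of $v (\phi)/v (h)$ over all log canonical places $v$ of $(U, t \dv h)$.
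Thus $\nu$ is invariant under the automorphisms of the germ that preserve $\dv h$.
\end{Rem}

\subsubsection{Moving the log canonical places}

We set $s = 1/(4 \max_i b_i)$.

\begin{Lem} \label{lem:move}
Let $0 \ne \phi \in \mbC [y]$.
There exist a finite decomposition $\phi = \sum_{j \ge 0} \phi_j$ in $\mbC [y]$ with $\deg \phi_j \le j$, and a divisorial valuation $u$ centered at the origin of $\mbA^n \times \mbA^1_z$, such that the numbers
\[
\sigma = u (z), \qquad \rho = \min_j \, (\nu (\phi_j) - s j)
\]
satisfy the following.
\begin{enumerate}
\item $\sigma \ge s$, and $u (y_i) \ge 1/2$ for all $i$.
\item $u (N) \ge \nu (N) - \sigma \deg N$.
\item $A' (u) \le (\kappa - \sigma) B - (\sigma - s)$.
\item $A' (u) + u (\phi) \le (\kappa - \sigma) B + \rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $Y_i = z^{b_i} y_i$ and consider the polynomial ring
\[
S = \mbC [Y_1, \dots, Y_n, z] = \bigoplus_{j \ge 0} z^j \cdot \{\, \psi \in \mbC [y] \mid \deg \psi \le j \,\} \subset \mbC [y, z].
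\]
Let $V = \Spec S$.
The birational morphism $\mbA^n \times \mbA^1_z \to V$ has Jacobian $z^B$, and it is an isomorphism over $(z \ne 0)$.
We extend $v_k$ and $\nu$ to $\mbC [y, z]$ by taking the minimum over the coefficients of the powers of $z$.
Then $v_k$ is a multiple of the order along $E_k \times \mbA^1$, and $A_V (v_k) = \kappa B$ because $v_k (z) = 0$.

Fix an integer $\ell > \deg \phi$ so large that
\begin{equation} \label{eq:ell}
\kappa B + s + \nu (\phi) + s \ell \le 2 s (\ell - \deg \phi).
\end{equation}
For any decomposition $\phi = \sum_{j=0}^{\ell} \phi_j$ with $\deg \phi_j \le j$, the number $\rho$ belongs to $s \mbZ$ and satisfies $- s \ell \le \rho \le \nu (\phi)$.
We choose a decomposition for which $\rho$ is maximal.
Let $M > 0$ be an integer divisible by every finite positive number among $\nu (y_i)$, $\nu (N)$ and $\nu (\phi_j)$.
We set
\[
\mfa = \{\, \Psi \in S \mid \nu (\Psi) \ge M \,\}, \qquad \mfc = \mfa + (z^{M/s}),
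\]
\[
\Phi = z^{\ell} \phi \in S, \qquad \lambda = \kappa B + s + \rho + s \ell > 0.
\]

\begin{Claim} \label{clm:notin}
$\Phi \notin \mcJ (\mfc^{\lambda/M})$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{clm:notin}]
By Theorem \ref{thm:sum},
\[
\mcJ (\mfc^{\lambda/M}) \subset \sum_{\lambda_1 + \lambda_2 = \lambda} z^{\lfloor \lambda_2/s \rfloor} \mcJ (\mfa^{\lambda_1/M}).
\]
Let $l = \lfloor \lambda_2/s \rfloor$, so that $\lambda_2 < s (l+1)$.
Applying \eqref{eq:multideal} to each $v_k$, we see that any $\Psi \in \mcJ (\mfa^{\lambda_1/M})$ satisfies
\[
\nu (\Psi) > \lambda_1 - \kappa B > \rho + s (\ell - l).
\]
If the claim fails, we can therefore write $\Phi = \sum_l z^l \Psi_l$ with $\Psi_l \in S$ and $\nu (\Psi_l) > \rho + s (\ell - l)$.
Let $\psi_j \in \mbC [y]$ be the coefficient of $z^j$ in $\Psi_{\ell - j}$.
Then $\phi = \sum_{j=0}^{\ell} \psi_j$, $\deg \psi_j \le j$ and $\nu (\psi_j) - s j > \rho$ for all $j$.
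This contradicts the maximality of $\rho$.
\end{proof}

By Claim \ref{clm:notin}, there is a divisorial valuation $u$ over $V$ with $A_V (u) + u (\Phi) \le \frac{\lambda}{M} u (\mfc)$.
In particular $u (\mfc) > 0$, and we rescale $u$ so that $u (\mfc) = M$.
Then $\sigma = u (z) \ge s$ and
\begin{equation} \label{eq:move1}
A_V (u) + u (\Phi) \le \kappa B + s + \rho + s \ell.
\end{equation}
Let $\Psi$ be one of the elements $Y_i$, $z^{\deg N} N$, $z^j \phi_j$ of $S$.
Then
\begin{equation} \label{eq:move2}
u (\Psi) \ge \nu (\Psi).
\end{equation}
Indeed, this is clear if $\Psi = 0$ or $\nu (\Psi) = 0$, and otherwise $\Psi^{M/\nu (\Psi)} \in \mfa$.
Since $\Phi = \sum_j z^{\ell - j} (z^j \phi_j)$, we obtain $u (\Phi) \ge \rho + s \ell$.
Hence \eqref{eq:move1} gives
\begin{equation} \label{eq:move3}
A_V (u) \le \kappa B + s.
\end{equation}

The element $\Phi$ is divisible by $z^{\ell - \deg \phi}$ in $S$, so $u (\Phi) \ge (\ell - \deg \phi) \sigma$.
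By \eqref{eq:ell} and \eqref{eq:move1}, this implies $\sigma \le 2 s$.
By \eqref{eq:move2}, we now have $u (y_i) \ge \nu (y_i) - b_i \sigma \ge 1/2$.
Thus $u$ is centered at the origin of $\mbA^n \times \mbA^1_z$, and (1) holds.
Assertion (2) is \eqref{eq:move2} for $\Psi = z^{\deg N} N$.

Finally, the formula for the Jacobian gives $A_V (u) = A' (u) + (B + 1) \sigma$.
With this substitution, \eqref{eq:move3} becomes (3), and \eqref{eq:move1} becomes
\[
A' (u) + u (\phi) \le (\kappa - \sigma) B + \rho - (\ell + 1)(\sigma - s),
\]
which implies (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Write $N = h N'$.
Take an integer $K > 2 \nu (N)$ and a polynomial $\phi$ with $\phi - N' \in \mfm^K$.
Then $\nu (\phi) = \nu (N')$, and in particular $\phi \ne 0$.
We apply Lemma \ref{lem:move} to $\phi$.
Since $h \phi - N \in \mfm^K$, assertions (1) and (2) give
\[
u (h \phi) \ge \min \{u (N), K/2\} \ge \nu (N) - \sigma \deg N.
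\]
By \eqref{eq:nuh}, this means that
\[
t \, u (h \phi) \ge \kappa B + t \, \nu (\phi) - \sigma t \deg N.
\]
On the other hand, add $1 - t$ times (3) to $t$ times (4).
Together with Lemma \ref{lem:lcplace}, this yields
\[
t \, u (h \phi) \le A' (u) + t \, u (\phi) \le (\kappa - \sigma) B + t \rho.
\]
Comparing the two estimates, we obtain
\[
\sigma (t \deg N - B) \ge t (\nu (\phi) - \rho) \ge 0.
\]
This proves the inequality.

Suppose that equality holds.
Then $\rho = \nu (\phi)$, that is, $\nu (\phi_j) \ge \nu (\phi) + s j$ for all $j$.
If $\nu (\phi) > 0$, then the constant $\phi_0$ is zero and $\nu (\phi_j) > \nu (\phi)$ for $j \ge 1$, which is impossible as $\phi = \sum \phi_j$.
Hence $\nu (N') = \nu (\phi) = 0$, and $N'$ is a unit.
\end{proof}

\subsection{The case of equality}

The following is a weighted counterpart of the characterization of cones in \cite{EM01} and \cite{dFEM03}.

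\begin{Prop} \label{prop:cone}
Suppose that $t \deg N = B$.
Let $r$ be a positive integer such that the degrees of the monomials of $N$ are all congruent modulo $r$.
Then there are $y'_1, \dots, y'_n \in \mbC [y]$ with the following properties.
\begin{enumerate}
\item $y'_i$ vanishes at $o$, $\deg (y'_i - y_i) < b_i$, and the degree of each monomial of $y'_i$ is congruent to $b_i$ modulo $r$.
\item $N$ is a quasi-homogeneous polynomial in $y'_1, \dots, y'_n$ with respect to the weights $b_1, \dots, b_n$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{prop:factor}, we may assume that $h = N$ and that $U$ is open in $\mbA^n$.
Put $\delta = \deg N$.
Then $v_k (N) = \kappa \delta$ for every $k \in I$.

\begin{Claim} \label{clm:upper}
$\nu (\psi) \le \kappa \deg \psi$ for any nonzero $\psi \in \mbC [y]$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{clm:upper}]
For an integer $l > 0$, let $t_l$ be the log canonical threshold of $N^l \psi$ at $o$.
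We have $t_l \le t/l$, and so $t_l \dv (N^l \psi) \le t \dv N + \frac{t}{l} \dv \psi$.
A log resolution of $\dv (N \psi)$ shows that the right-hand side is klt on $U \setminus \{o\}$ for $l \gg 0$.
For such $l$, Proposition \ref{prop:factor} applies with $N^l \psi$ in place of both $h$ and $N$.
It gives $t_l (l \delta + \deg \psi) \ge B$.
On the other hand, for any $k \in I$,
\[
t_l (l \kappa \delta + \nu (\psi)) \le t_l v_k (N^l \psi) \le A_U (v_k) = \kappa B.
\]
The claim follows.
\end{proof}

For $j \ge 0$, consider the vector space
\[
W_j = \{\, \psi \in \mbC [y] \mid \deg \psi \le j, \ \nu (\psi) \ge \kappa j \,\}.
\]
We have $W_i W_j \subset W_{i+j}$ and $N \in W_{\delta}$.
By Claim \ref{clm:upper}, every nonzero element of $W_j$ has degree exactly $j$.

\begin{Claim} \label{clm:span}
Every nonzero $\phi \in \mbC [y]$ belongs to $\sum_{j \le \deg \phi} W_j$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{clm:span}]
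Apply Lemma \ref{lem:move} to $\phi$.
By (2), Lemma \ref{lem:lcplace} and (3),
\[
(\kappa - \sigma) B \le t \, u (N) \le A' (u) \le (\kappa - \sigma) B - (\sigma - s).
\]
Hence $\sigma = s$ and $A' (u) = t \, u (N) = (\kappa - s) B$.
Put $\gamma = u (N)/\nu (N) = 1 - s/\kappa > 0$.
By (4) and Lemma \ref{lem:lcplace}, we have $\rho \ge u (\phi) \ge \gamma \nu (\phi)$.
If $\phi_j \ne 0$, then $\nu (\phi_j) \le \kappa j$ by Claim \ref{clm:upper}, and therefore
\[
\gamma \nu (\phi_j) \ge \nu (\phi_j) - s j \ge \rho \ge \gamma \nu (\phi).
\]
Thus $\nu (\phi_j) \ge \nu (\phi)$ for all $j$, and equality forces $\nu (\phi) = \nu (\phi_j) = \kappa j$.
Since $\phi = \sum \phi_j$, equality holds for some $j$, which is then unique.
For this $j$ we have $\phi_j \in W_j$ and $\nu (\phi - \phi_j) > \nu (\phi)$.
Moreover $j \le \deg \phi$ by Claim \ref{clm:upper}.

We repeat the argument with $\phi - \phi_j$.
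At each step the integer $\nu$ increases while the degree does not.
By Claim \ref{clm:upper}, we reach $0$ after finitely many steps.
\end{proof}

It follows that there is a unique $y'_i \in W_{b_i}$ such that $\deg (y'_i - y_i) < b_i$.
It vanishes at $o$ because $\nu (y'_i) > 0$.
If $\zeta^r = 1$, then the automorphism $y \mapsto \zeta \cdot y$ preserves $\dv N$ and the degree.
By Remark \ref{rem:intrinsic}, it preserves each $W_j$.
Uniqueness gives $y'_i (\zeta \cdot y) = \zeta^{b_i} y'_i (y)$, and (1) is proved.

Let $N_{\delta}$ be the quasi-homogeneous part of $N$ of degree $\delta$.
Then $N - N_{\delta} (y'_1, \dots, y'_n)$ is an element of $W_{\delta}$ of degree less than $\delta$, so it is zero.
This proves (2).
\end{proof}

\section{Hypersurfaces of arbitrary degree} \label{sec:general}

In this section we prove Theorem \ref{thm:general}.
Let $X$, $\msp$, $i$ and $j$ be as in its statement, and let $D = \frac{1}{m} (G = 0)_X \in |H|_{\mbQ}$ satisfy
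\[
c := \lct_{\msp} (X; D) < a_0.
\]

\subsection{Elimination of a variable} \label{sec:elim}

Write $x = x_i$, $w = x_j$ and $b = a_i$.
Denote the remaining coordinates by $y_1, \dots, y_n$, their weights by $b_1, \dots, b_n$, and the sum of these weights by $B$.
Let $\msq \in \breve{U}_j$ be a point over $\msp$, and set
\[
f (x, y) = F (x + x (\msq), y + y (\msq), 1), \qquad g (x, y) = G (x + x (\msq), y + y (\msq), 1),
\]
where the last argument is $w$.
These polynomials have weighted degrees at most $d$ and $m$, respectively.
We identify $\breve{U}_j$ with $(f = 0) \subset \mbA^{n+1}$ and $\msq$ with the origin.
The polynomials $f$ and $g$ are coprime, since the $\mbC^*$-orbits through a common component would be dense in $C_X$.

As $(\prt f/\prt x)(\msq) \ne 0$, the projection $\breve{U}_j \to \mbA^n_y$ is \'etale on a neighborhood $U$ of $\msq$.
The function $h = g|_U$ has log canonical threshold $t = c/m$ at $\msq$.
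By Proposition \ref{prop:mult}, we can shrink $U$ so that $(U, t \dv h)$ is klt outside $\msq$.

Let $e \ge 1$ and $e' \ge 0$ be the degrees of $f$ and $g$ as ordinary polynomials in $x$, and let
\[
N = \Res_x (f, g) \in \mbC [y]
\]
be their resultant.
It is nonzero and lies in the ideal $(f, g)$, so it is divisible by $h$ in $\mcO_{U, \msq}$.
We are thus in the situation of \S \ref{sec:factor}.

\begin{Lem} \label{lem:resdeg}
We have
\[
B \le t \deg N \le \frac{t}{b} \bigl( m d - (d - e b)(m - e' b) \bigr) \le \frac{c d}{b}.
\]
\end{Lem}

\begin{proof}
The first inequality is Proposition \ref{prop:factor}.
Write $f = \sum f_l (y) x^l$ and $g = \sum g_l (y) x^l$, so that $\deg f_l \le d - l b$ and $\deg g_l \le m - l b$.
Each term of the Sylvester determinant is a product of $e'$ of the $f_l$ and $e$ of the $g_l$, whose indices add up to $e e'$.
Hence $\deg N \le e' d + e m - e e' b$, which is the second inequality.
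The third holds because $e b \le d$ and $e' b \le m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

By Lemma \ref{lem:resdeg}, any $D \in |H|_{\mbQ}$ with $\lct_{\msp} (X; D) < a_0$ satisfies $\lct_{\msp} (X; D) \ge a_i B/d$.
This is the local assertion.

By \S \ref{sec:wh}, a suitable pair $(i, j)$ exists at every point of $X$.
Since $(a_i - a_0)(B - a_0) \ge 0$, we have
\[
a_i B \ge a_0 (a_i + B - a_0) = a_0 (a_1 + \cdots + a_{n+1} - a_j) \ge a_0 (a_1 + \cdots + a_n).
\]
This gives the lower bound for $\alpha (X; H)$.
The divisor $\frac{1}{a_0} H_{x_0}$ gives the upper bound. \qed

\section{Hypersurfaces of index $1$} \label{sec:index1}

In this section $X$ is Fano of index $1$, so that $H \sim -K_X$.

\subsection{Non-log canonical points}

\begin{Prop} \label{prop:point}
Let $D \in |H|_{\mbQ}$ and $\msp \in X$ be such that $c := \lct_{\msp} (X; D) < 1$.
Then there are homogeneous coordinates $x, y_1, \dots, y_n, w$ such that $\deg x = 1$, $\msp = \msp_w$ and
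\begin{equation} \label{eq:normalform}
F - w^k x \in (x, y_1, \dots, y_n)^2
\end{equation}
for some $k \ge 2$.
Moreover, $r_{\msp} := \deg w$ satisfies $d = k r_{\msp} + 1$ and $c \ge 1 - r_{\msp}/d$.
\end{Prop}

\begin{proof}
Let $r_{\msp}$ be the greatest common divisor of the weights of the coordinates that do not vanish at $\msp$, and put $L = r_{\msp} H$.
Then $L$ is Cartier at $\msp$.

We first find a section of $\mcO_X (L)$ which does not vanish at $\msp$ (cf.\ \cite[\S 3]{ST21}).
Let $\pi \colon Y \to X$ be a log resolution of $X$ and the supports of $D$ and $H$, and set
\[
\mcF = \pi_* \mcO_Y \bigl( K_Y + \lceil \pi^* (L - K_X - c D) \rceil \bigr) \subset \mcO_X (L).
\]
The divisor $L - K_X - c D$ is ample, so $H^1 (X, \mcF) = 0$ by Kawamata--Viehweg vanishing.
The sheaves $\mcF$ and $\mcO_X (L)$ agree on the klt locus of $(X, c D)$.
By Proposition \ref{prop:mult}, the quotient $\mcO_X (L)/\mcF$ has finite support.
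At $\msp$, the sheaf $\mcF$ is the product of $\mcO_X (L)$ and the multiplier ideal of $(X, c D)$, which is nontrivial there.
The surjectivity of $H^0 (\mcO_X (L)) \to H^0 (\mcO_X (L)/\mcF)$ now gives the required section.

Hence some monomial of degree $r_{\msp}$ does not vanish at $\msp$.
By the definition of $r_{\msp}$, this monomial is a single coordinate $w$.
Subtracting suitable multiples of powers of $w$ from the other coordinates, we may assume $\msp = \msp_w$.
Modulo the square of the ideal generated by the other coordinates, $F$ is a nonzero linear combination of monomials of the form $w^k x_i$.

Take one of these monomials with nonzero coefficient, and put $b = a_i$.
Then $d = k r_{\msp} + b$, and the weights of the $n$ coordinates other than $x_i$ and $w$ add up to
\[
B = d + 1 - b - r_{\msp} = (k-1) r_{\msp} + 1.
\]
Since $B \ge n \ge 2$, we have $k \ge 2$.
Theorem \ref{thm:general} gives $1 > c \ge b B/d$, and so
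\[
0 > b B - d = r_{\msp} \bigl( (b-1)(k-1) - 1 \bigr).
\]
This forces $b = 1$.
Therefore $d = k r_{\msp} + 1$ and $c \ge B/d = 1 - r_{\msp}/d$.
As the argument applies to each such monomial, a linear change of the weight $1$ coordinates other than $w$ gives \eqref{eq:normalform}.
\end{proof}

\subsection{Generalized Eckardt points}

\begin{Prop} \label{prop:Eck}
In Proposition \ref{prop:point}, suppose that $c = 1 - r_{\msp}/d$.
Then $\msp$ is a generalized Eckardt point of index $r_{\msp}$, and $D = H_x$.
\end{Prop}

\begin{proof}
We use the notation of \S \ref{sec:elim} for the coordinates of Proposition \ref{prop:point}.
Here $b = 1$, $B = d - r_{\msp} = c d$, $f = F (x, y, 1)$ and $g = G (x, y, 1)$.
All the inequalities in Lemma \ref{lem:resdeg} are equalities.
Hence $t \deg N = B$ and $\deg N = m d$, and either $e = d$ or $e' = m$.

The polynomial $N$ is obtained from the quasi-homogeneous polynomial $\Res_x (F, G)$ by setting $w = 1$.
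So the degrees of its monomials are congruent modulo $r_{\msp}$, and Proposition \ref{prop:cone} applies.
Each $y'_i$ is obtained by setting $w = 1$ in a quasi-homogeneous polynomial of degree $b_i$ of the form $y_i + w P_i (y, w)$, with $P_i \in (y_1, \dots, y_n)$.
We take these polynomials as new homogeneous coordinates in place of the $y_i$.
This preserves \eqref{eq:normalform} and the numbers $e$ and $e'$.
Thus we may assume that $N$ is quasi-homogeneous of degree $m d$.

Near $\msq$, the hypersurface $(f = 0)$ is the graph $x = \chi (y)$ of a holomorphic function.
By \eqref{eq:normalform}, $\chi$ has neither constant nor linear terms.
Write $f = (x - \chi) f^*$ in $\mbC \{y\} [x]$.
Then $N = \pm h \Res_x (f^*, g)$, and the last factor is a unit by Proposition \ref{prop:factor}.
So $f^* (x, 0) = f (x, 0)/x$ and $g (x, 0)$ have no common root.
It follows that
\begin{equation} \label{eq:gcd}
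\gcd (f (x, 0), g (x, 0)) = x.
\end{equation}

\begin{Claim} \label{clm:vanish}
If $\eta \in \mbA^n$ and $N (\eta) = 0$, then $f (0, \eta) = 0$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{clm:vanish}]
We have $N (\tau \cdot \eta) = 0$ for all $\tau$, and $N/h$ is a unit.
Hence both $f (x, \tau \cdot \eta)$ and $g (x, \tau \cdot \eta)$ vanish on the germ of the curve $x = \chi (\tau \cdot \eta)$ in the $(x, \tau)$-plane.
The first polynomial is nonzero, so the Zariski closure of this germ is an irreducible curve $(Q = 0)$, and $Q (x, \tau)$ divides both polynomials.

In the ordinary grading of $\mbC [x, \tau]$, the two polynomials have degrees at most $d$ and $m$.
Since $e = d$ or $e' = m$, either the first contains $x^d$ or the second contains $x^m$.
In either case the factor $Q$ contains $x^{\deg Q}$.
Thus $\deg Q = \deg Q (x, 0)$, and \eqref{eq:gcd} shows that $\deg Q = 1$.
Therefore $\chi (\tau \cdot \eta)$ is a linear function of $\tau$.
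It vanishes to order at least $2$ at $\tau = 0$, so it is identically zero.
Hence the polynomial $f (0, \tau \cdot \eta)$ is zero, and we set $\tau = 1$.
\end{proof}

Every irreducible factor of $N$ is quasi-homogeneous, and so vanishes at the origin.
By Proposition \ref{prop:mult}, the multiplicity of $h$ is at most $m$ outside a finite set.
Since $n \ge 2$, each irreducible factor occurs in $N$ with exponent at most $m$.
By Claim \ref{clm:vanish}, $N$ divides $f (0, y)^m$.
The latter polynomial is nonzero and has degree at most $m d = \deg N$, so it is a constant multiple of $N$.
Thus $f (0, y)$ is quasi-homogeneous of degree $d$, which means that $F (0, y, w)$ does not involve $w$.

Finally, $x$ and $f (0, y)$ differ by a unit in $\mcO_{U, \msq}$, and hence so do $x^m$ and $h$.
Therefore $D = H_x$ near $\msp$.
Every component of the cone $H_x$ passes through $\msp$, so $D - H_x$ is effective.
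It is also $\mbQ$-linearly trivial, and we conclude that $D = H_x$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Suppose that some $D \in |H|_{\mbQ}$ is not log canonical at a point $\msp$.
By Proposition \ref{prop:point}, one coordinate has weight $1$ and another has weight $r_{\msp}$ dividing $d-1$.
This proves (1).
In case (2) we have $r_{\msp} \le r$, and the same proposition gives $\alpha (X) \ge 1 - r/d$.
The number $d - r$ is a sum of $n \ge 2$ weights and is congruent to $1$ modulo $r$.
Hence $d \ge 2 r + 1$, that is, $1 - r/d \ge 1/2 + 1/(2d)$.

Suppose that $\alpha (X) = 1 - r/d$.
By Theorem \ref{thm:Birkar}, there are $D \in |H|_{\mbQ}$ and $\msp \in X$ with $\lct_{\msp} (X; D) = 1 - r/d$.
Then $r_{\msp} = r$ by Proposition \ref{prop:point}, and $\msp$ is a generalized Eckardt point of index $r$ by Proposition \ref{prop:Eck}.

Conversely, let $\msp$ be a generalized Eckardt point of index $r$, with coordinates as in Definition \ref{def:Eck}.
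Write $F = x F_1 (x, y, w) + F_0 (y)$.
The polynomial $F_0$ has no linear terms, so quasi-smoothness gives $F_1 (\msp) \ne 0$.
Thus $y_1, \dots, y_n$ are local coordinates on the orbifold chart, in which $H_x$ is defined by $F_0$.
The monomial valuation with weights $\deg y_1, \dots, \deg y_n$ has log discrepancy $d - r$ and takes the value $d$ on $F_0$.
Hence $\alpha (X) \le \lct_{\msp} (X; H_x) \le 1 - r/d$. \qed

\section{Further results and discussion} \label{sec:discuss}

\subsection{The 95 families}

We use the list of families in \cite[Section 8]{KOW23}, together with the smooth families No.~1 and No.~3.
The following contains Corollary \ref{cor:3fold}.

\begin{Thm} \label{thm:95}
Let $X$ be a quasi-smooth member of one of the 95 families.
\begin{enumerate}
\item In each of the families No.~$2$, $5$, $8$, $13$, $24$, $25$ and $46$, the minimum of $\alpha (X)$ is the number given in Table \ref{table:main}.
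It is attained exactly when the point of index $a_4$ is a generalized Eckardt point.
\item In the other 88 families, $\alpha (X) \ge 19/28$.
This value is attained in family No.~$67$.
\item We have $\alpha (X) = 1$ for every member of the following 40 families:
\begin{center}
\upshape
18, 19, 22, 23, 28, 37--39, 42--45, 52, 55--60, 63, 66, 69, \\
72--79, 81, 83, 85--87, 89--92, 94.
\end{center}
\end{enumerate}
\end{Thm}

\begin{proof}
All 95 families have $a_0 = 1$, so $\alpha (X) \le 1$.
The families in (3) are those in which none of $a_1, \dots, a_4$ divides $d - 1$, and Theorem \ref{mainthm}(1) applies to them.

In the remaining families, write $d = k r + 1$ with $r$ as in Theorem \ref{mainthm}.
According to the list, $k = 2$ exactly for the seven families in (1), where $r = a_4$ is the only weight divisible by $r$.
Each polynomial $F_0$ in Table \ref{table:main} has an isolated critical point at the origin.
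So $w^2 x + x^d + F_0$ defines a quasi-smooth member with a generalized Eckardt point of index $r$.
This proves (1).

If $k = 3$, then the list shows that $r \le 9$, and so $1 - r/d \ge 19/28$.
If $k \ge 4$, then $1 - r/d > 3/4$.
The value $19/28$ is attained by
\[
(w^3 x + x^{28} + y_1^{28} + y_2^7 + y_3^2 = 0) \subset \mbP (1, 1, 4, 9, 14),
\]
where $\deg w = 9$.
This proves (2).
\end{proof}

\begin{Rem}
For family No.~46, the singular point is a generalized Eckardt point exactly when it is a degenerate QI center in the sense of \cite[\S 5.3]{KOW23}.
By \cite[\S 5.5]{KOW23}, this is equivalent to the birational superrigidity of $X$.
So the minimum $11/21$ is attained precisely by the birationally superrigid members of this family.
\end{Rem}

\subsection{Sharpness}

\begin{Ex} \label{ex:sharp}
Let $r \ge 1$ and $k \ge 2$, and put $d = k r + 1$ and $n = d - r$.
The hypersurface
\[
X = (w^k x + x^d + y_1^d + \cdots + y_n^d = 0) \subset \mbP (1^{n+1}, r)
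\]
is quasi-smooth of index $1$, and $\alpha (X) = 1 - r/d$ by Theorem \ref{mainthm}.
For $k = 2$ this number tends to $1/2$ as $r \to \infty$.
Hypersurfaces of this shape with $k = 2$ were introduced in \cite[\S 7.2]{KOW23} and studied further in \cite{ST21} and \cite{CSZ23}.
\end{Ex}

\begin{Ex}
The constant $11/21$ depends on the singularities being terminal.
Indeed,
\[
X = (w^2 x + x^{861} + y_1^{41} + y_2^7 + y_3^3 = 0) \subset \mbP (1, 21, 123, 287, 430)
\]
is a quasi-smooth Fano $3$-fold weighted hypersurface of index $1$ with $\alpha (X) = 431/861$.
\end{Ex}

\begin{Ex}
The hypothesis on the index cannot be omitted from Theorem \ref{mainthm}.
For $d \ge 2$, the hypersurface $(w x + y_1^d + \cdots + y_n^d = 0) \subset \mbP (1^{n+1}, d-1)$ is quasi-smooth and $-K_X \sim n H_x$.
Since $\lct (X; H_x) \le n/d$, we have $\alpha (X) \le 1/d$.
\end{Ex}

\subsection{The smallest weight and K-stability}

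\begin{Cor} \label{cor:bottom}
Let $X$ be a quasi-smooth Fano weighted hypersurface of index $1$ and dimension $n$.
Then
\[
\frac{n}{2 n + 1} \, a_0 < \alpha (X) \le a_0.
\]
In particular, $\alpha (X) > 1$ if $a_0 \ge 3$.
\end{Cor}

\begin{proof}
Given $\msp \in X$, let $x_j$ have the smallest weight among the coordinates not vanishing at $\msp$.
Choose $i \ne j$ with $(\prt F/\prt x_i)(\msp) \ne 0$, and put $B = \sum_{l \ne i, j} a_l \ge n a_0$.
Some monomial of $\prt F/\prt x_i$ does not vanish at $\msp$, and its degree is $d - a_i = B + a_j - 1$.

Suppose that this monomial is a coordinate $x_l$.
Then $l = i$, since otherwise the remaining $n$ weights would add up to $1$.
Hence $d = 2 a_i$ and $a_i B/d = B/2 \ge a_0$.
If it is not a coordinate, then its degree is at least $2 a_j$.
In this case $a_j < B$ and $d < 2 B + a_i$, so
\[
\frac{a_i B}{d} > \Bigl( \frac{2}{a_i} + \frac{1}{B} \Bigr)^{-1} \ge \frac{n}{2 n + 1} \, a_0.
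\]
There are only finitely many pairs $(i, j)$, and the assertion follows from Theorem \ref{thm:general}.
\end{proof}

\begin{Rem}
Combined with \cite{SZ19}, Theorem \ref{mainthm} shows that a birationally superrigid quasi-smooth Fano weighted hypersurface of index $1$ is K-stable in every dimension.
For $3$-folds this is the application of Theorem \ref{thm:KOW} given in \cite{KOW23}.
By \cite{OS12}, no rigidity assumption is needed in case (1) of Theorem \ref{mainthm}, nor in case (2) when $d > (n+1) r$.
\end{Rem}

\subsection{What is not proved}

In case (2) of Theorem \ref{mainthm}, we have not computed $\alpha (X)$ when $X$ has no generalized Eckardt point of index $r$.
Proposition \ref{prop:point} shows that a divisor in $\left| -K_X \right|_{\mbQ}$ can fail to be log canonical only at a point where some member of $\left| -K_X \right|$ is not quasi-smooth.
By Proposition \ref{prop:Eck}, a divisor attaining the bound is itself such a member.

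\begin{Question}
Let $X$ be as in Theorem \ref{mainthm}, of arbitrary dimension, with $\alpha (X) < 1$.
Is $\alpha (X)$ always computed by a member of $\left| -K_X \right|$?
\end{Question}

The proof of Proposition \ref{prop:mult} uses that $X$ is defined by one equation, and our argument does not settle the following.

\begin{Question}
Does $\alpha (X) > 1/2$ hold for every well-formed quasi-smooth Fano weighted complete intersection of index $1$ and dimension at least $2$?
\end{Question}

\section{The table} \label{sec:table}

Table \ref{table:main} lists those of the 95 families that contain a member with $\alpha (X) \le 2/3$.
The third column is the minimum of $\alpha (X)$ over the quasi-smooth members.
It is attained by the hypersurface $w^2 x + x^d + F_0 (y_1, y_2, y_3) = 0$, where the coordinates are ordered as $x, y_1, y_2, y_3, w$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
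\centering
\caption{The seven families with $d = 2 a_4 + 1$}
\label{table:main}
\begin{tabular}{clcl}
\hline
No. & $X_d \subset \mbP (1, a_1, a_2, a_3, a_4)$ & $\min \alpha (X)$ & $F_0$ \\
\hline
2 & $X_5 \subset \mbP (1,1,1,1,2)$ & $3/5$ & $y_1^5 + y_2^5 + y_3^5$ \\
5 & $X_7 \subset \mbP (1,1,1,2,3)$ & $4/7$ & $y_1^7 + y_2^7 + y_2 y_3^3$ \\
8 & $X_9 \subset \mbP (1,1,1,3,4)$ & $5/9$ & $y_1^9 + y_2^9 + y_3^3$ \\
13 & $X_{11} \subset \mbP (1,1,2,3,5)$ & $6/11$ & $y_1^{11} + y_2^4 y_3 + y_2 y_3^3$ \\
24 & $X_{15} \subset \mbP (1,1,2,5,7)$ & $8/15$ & $y_1^{15} + y_2^5 y_3 + y_3^3$ \\
25 & $X_{15} \subset \mbP (1,1,3,4,7)$ & $8/15$ & $y_1^{15} + y_2^5 + y_2 y_3^3$ \\
46 & $X_{21} \subset \mbP (1,1,3,7,10)$ & $11/21$ & $y_1^{21} + y_2^7 + y_3^3$ \\
\hline
\end{tabular}
\end{table}

\end{document}
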